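\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\He{He}
\DeclareMathOperator\lt{lt}
\newcommand\C{\mathbb C}
\newcommand\F{\mathcal F}
\newcommand\Hor{\mathcal H}
\newcommand\At{\mathcal A}
\newcommand\V{\mathcal V}
\newcommand\Oh{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\lie{\mathfrak l}
\newcommand\tor{\mathfrak t}
\newcommand\SL{{\rm SL}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}

\title[Singular Riemannian foliations on compact Lie groups]
{Homogeneity of singular Riemannian foliations on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

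\begin{document}

\begin{abstract}
We show that a singular Riemannian foliation with closed leaves on a compact
simple Lie group of higher rank, endowed with a biinvariant metric, is given by
an isometric group action as soon as a single normal space contains a generic
two-plane. The same conclusion holds if a single normal space contains the
tangent space of a maximal flat, for instance if one leaf is a point. The
foliation is not assumed to be polar, and there is no bound on the dimension of
its leaves.
\end{abstract}

\maketitle


\section{Introduction and main results}
\label{SecIntro}

A partition $\F$ of a Riemannian manifold into connected submanifolds, the
\emph{leaves}, is a \emph{singular Riemannian foliation} if the tangent spaces
of the leaves are spanned by smooth vector fields tangent to all leaves, and if
a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Vectors,
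planes and geodesics orthogonal to the leaves are called \emph{horizontal}. The
foliation is \emph{homogeneous} if its leaves are the orbits of a group of
isometries. It is \emph{polar} if through every point there is a
\emph{section}, a submanifold which meets all leaves, always orthogonally, and
\emph{hyperpolar} if the sections are flat.

For example, the conjugacy classes of $\SU(m)$ form a hyperpolar foliation whose
sections are the maximal tori. More generally, let $L$ be a compact connected
simple Lie group with a biinvariant metric. Every closed connected subgroup of
$L\times L$, acting by $(g,h)\cdot x=gxh^{-1}$, defines a singular Riemannian
foliation on~$L$, and very few of these are polar. There are also inhomogeneous
examples. One may pull back the Clifford examples of \cite{fkm,radeschi} along
$\SO(m)\to S^{m-1}$, and Kerin and Shankar~\cite{ks} have found Riemannian
submersions from simple groups which are not biquotient projections. This leads
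to the question of when a foliation on~$L$ must come from a group. For
Riemannian submersions, it is part of a problem of
Grove~\cite[Problem~5.4]{grove}.

In the polar case the answer is known in codimension at least two. Kollross and
Lytchak~\cite{kl} completed the proof that non-trivial polar actions on
irreducible compact symmetric spaces of higher rank are hyperpolar. For polar
foliations on simply connected spaces, this is due to Lytchak~\cite{lytchak} in
codimension at least three and to Wiesendorf~\cite{wiesendorf} in codimension
two. Hyperpolar foliations of codimension at least two on these spaces are
homogeneous by a theorem of Christ~\cite{christ}, which builds on work of
Thorbergsson~\cite{th} and of Heintze and Liu~\cite{hl}. The resulting actions
were classified by Kollross~\cite{kollross}.

These results depend on the sections, and much less is known without them.
Munteanu~\cite{munteanu} proved that one-dimensional Riemannian foliations
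on~$L$ are homogeneous, and Speran\c{c}a~\cite{speranca} treats Riemannian
foliations with totally geodesic leaves. Recently Lin, Mendes and
Radeschi~\cite{lmr}, extending work of Lytchak and Radeschi on
spheres~\cite{lr}, have shown that every singular Riemannian foliation on~$L$
with closed leaves is algebraic.

In this article we prove homogeneity from a condition on one normal space. We
identify all tangent spaces of~$L$ with its Lie algebra~$\lie$ by left
translations. The \emph{discriminant} $\delta$ is the invariant polynomial
on~$\lie$ whose restriction to a maximal abelian subalgebra is the product of
all roots. For $\SU(m)$ it is, up to sign, the discriminant of the
characteristic polynomial. We call a two-plane in~$\lie$ \emph{generic} if the
restriction of~$\delta$ to it is non-zero and has no repeated complex linear
factor. Since $\delta$ is square-free, the generic planes form the complement of
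a proper algebraic subset of the Grassmannian. Note that this subset depends
only on~$L$, not on any foliation.

\begin{theorem}\label{ThMain}
Let $L$ be a compact connected simple Lie group of rank at least two with a
biinvariant metric, and let $\F$ be a singular Riemannian foliation on~$L$ with
closed leaves. If there is one generic horizontal plane at one point of~$L$,
then $\F$ is homogeneous.
\end{theorem}

The point may lie on a singular leaf. In particular, the fibers of a Riemannian
submersion from~$L$ with connected fibers are the orbits of a subgroup of
$L\times L$, unless every horizontal plane at every point fails to be generic.

Our second result replaces the plane by a condition on the walls of the Weyl
chamber. A vector $v\in\lie$ is \emph{subregular of type~$\alpha$}, for a simple
root~$\alpha$, if it is conjugate to an interior point of the wall $\alpha=0$ of
the chamber. The semisimple part $\mathfrak s_v$ of its centralizer is then
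isomorphic to $\mathfrak{su}(2)$.

\begin{theorem}\label{ThMain2}
Let $L$ be as above and let $\F$ be a singular Riemannian foliation on~$L$ with
closed leaves. Assume the following.
\begin{enumerate}
\item[(i)] Some horizontal geodesic is dense in a maximal flat.
\item[(ii)] For each simple root~$\alpha$ there is, at some point, a horizontal
subregular vector~$v$ of type~$\alpha$ such that $\mathfrak s_v$ is not
contained in the tangent space of the leaf.
\end{enumerate}
Then $\F$ is homogeneous.
\end{theorem}

Both conditions hold if a normal space contains a maximal abelian subalgebra.
Thus one flat can play the role of a whole family of sections.

\begin{corollary}\label{CorFlat}
A singular Riemannian foliation on~$L$ with closed leaves is homogeneous if one
maximal flat meets one leaf orthogonally at one point. In particular, it is
homogeneous if some leaf is a point, or if the leaves are contained in the
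orbits of a hyperpolar action whose cohomogeneity is the rank of~$L$.
\end{corollary}

The examples above show that some hypothesis is needed, and we do not classify
the foliations which violate ours. Both theorems are deduced from one criterion,
Theorem~\ref{ThCriterion}. Its proof is outlined at the end of
Section~\ref{SecCriterion}.


\section{Horizontal vectors and their complexification}
\label{SecHorizontal}

Throughout, $L$ has dimension~$n$ and rank $r\ge2$, and $\F$ is a singular
Riemannian foliation on~$L$ with closed leaves. We may assume that $L$ is simply
connected, since the hypotheses pass to the universal cover and homogeneity
descends from it. Let $\nu_x\subseteq\lie$ be the normal space of the leaf
at~$x$. Let $G$ be the complexification of~$L$, with Lie algebra~$\g$. We extend
the metric to a complex bilinear form $\langle\cdot,\cdot\rangle$ and identify
$T^*G$ with $G\times\g$. A \emph{general} point of an irreducible variety is a
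point in a suitable non-empty Zariski open subset.

Let $A\subseteq\C[G]$ be the algebra of regular functions which are constant on
the leaves of~$\F$. Our starting point is the following case of
\cite[Theorems~A, B and~23]{lmr}.

\begin{theorem}[Lin--Mendes--Radeschi]\label{ThLMR}
The algebra $A$ is preserved by the Laplace operator of~$L$, and finitely many
of its elements, real on~$L$, separate the leaves.
\end{theorem}

Let $d$ be the transcendence degree of~$A$, and let $\Omega\subseteq G$ be the
Zariski open set on which the differentials of the elements of~$A$ span a space
of dimension~$d$. For $x\in\Omega\cap L$ this space is $\nu_x\otimes\C$, by the
constant rank theorem. The scalar product of the gradients of two elements
of~$A$ can be expressed through the Laplace operator and so lies in~$A$. Hence
$\Omega\cap L$ is a union of leaves.

The differentials span a vector bundle over~$\Omega$. Its Zariski closure
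$\Hor\subseteq T^*G$ is the \emph{horizontal variety}. It is irreducible of
dimension $n+d$, and invariant under scaling of the fibers and under complex
conjugation with respect to~$L$. Over~$\Omega$ it is the conormal bundle of a
holomorphic foliation. Therefore it is coisotropic, and the Hamiltonian vector
field of every $F\in A$, which translates the fibers by~$dF$, is tangent to it.

\begin{lemma}\label{LmSmooth}
The variety $\Hor$ is invariant under the geodesic flow
$(x,v)\mapsto(x\exp(sv),v)$, $s\in\C$. For every $x\in L$ it contains
$\{x\}\times(\nu_x\otimes\C)$, and the general point of this space is a smooth
point of~$\Hor$.
\end{lemma}

\begin{proof}
For small real~$s$, the flow takes a real horizontal vector over~$\Omega\cap L$
to another one. The invariance follows from the identity theorem. Let $x\in L$.
A shortest geodesic from~$x$ to a leaf in~$\Omega\cap L$ is horizontal. Hence
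$x\exp(v)\in\Omega$ for all $v$ in a non-empty open subset of~$\nu_x$. For these
$v$, the point $(x\exp(v),v)$ is a smooth point of~$\Hor$, and by invariance so
is $(x,v)$.
\end{proof}


\section{Criterion for homogeneity}
\label{SecCriterion}

Let $T\subset G$ be the complexification of a maximal torus of~$L$. Denote by
$\tor$ its Lie algebra, by $\tor_{\rm reg}$ the set of regular elements and by
$W$ the Weyl group. Put $\hat G=G\times G$ and $\hat T=T\times T$, and let
$\Delta T\subset\hat T$ be the diagonal. Consider
\[
Q=(\hat G/\Delta T)\times\tor_{\rm reg},\qquad
\Phi\colon Q\to T^*G,\quad \Phi(g,h,a)=(gh^{-1},\Ad_h a).
\]
The map $\Phi$ is a $\hat G$-equivariant Galois covering, with group~$W$, of the
set of pairs $(x,v)$ with $v$ regular semisimple. An element $\dot w$ of the
normalizer of~$T$ acts by
$(g,h,a)\mapsto(g\dot w^{-1},h\dot w^{-1},wa)$. Thus a point of~$Q$ is a pair
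$(x,v)$ together with an element $a\in\tor_{\rm reg}$ conjugate to~$v$. The
Liouville form of $T^*G$ pulls back to
\begin{equation}\label{EqLiouville}
\eta=\langle a,\,g^{-1}dg-h^{-1}dh\rangle .
\end{equation}
The torus $T\cong\hat T/\Delta T$ acts on~$Q$ by $(g,h,a)\mapsto(gt,h,a)$ and
preserves~$\eta$. The geodesic flow lifts to $(g\exp(sa),h,a)$.

Let $P=\Phi^{-1}(\Hor)$. The group $W$ permutes the irreducible components
of~$P$ transitively. We say that $\F$ has \emph{full monodromy} if $P$ is
non-empty and irreducible. For $\SU(m)$ this means that the characteristic
polynomial of~$v$ has Galois group $S_m$ over the function field of~$\Hor$.

\begin{theorem}\label{ThCriterion}
If $\F$ has full monodromy, then $\F$ is homogeneous.
\end{theorem}

Monodromy can be detected in one normal space. For $x\in L$ put
$P_x=\Phi^{-1}(\{x\}\times(\nu_x\otimes\C))$. This is a smooth variety, and by
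Lemma~\ref{LmSmooth} each of its connected components contains smooth points
of~$P$. Consequently,
\begin{equation}\label{EqUnique}
\text{each component of $P_x$ lies in exactly one component of $P$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThMain}, assuming
Theorem~\ref{ThCriterion}]
Let $\Pi$ be the complexification of a generic plane in~$\nu_x$, and let
$\chi\colon\g\to\tor/W$ be the quotient map. Consider
\[
S=\{(v,a)\in\Pi\times\tor\mid\chi(v)=\chi(a)\}.
\]
This cone is finite over~$\Pi$, so it is a two-dimensional complete
intersection. It is smooth where $\delta(v)\ne0$. If $v\neq0$ and $\delta(v)=0$,
then $\delta|_\Pi$ has non-zero differential at~$v$. Hence the discriminant
hypersurface in $\tor/W$ is smooth at $\chi(a)$, which means that $a$ lies on
only one root hyperplane. Near such a point $S$ has the equation
$z^2=\delta(v)$ and is smooth. By Serre's criterion $S$ is normal, and being
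connected, it is irreducible. Thus the covering $P_x$ is connected over~$\Pi$,
and therefore connected. By~(\ref{EqUnique}), some component of~$P$ is
$W$-invariant, so $P$ is irreducible.
\end{proof}

The proof of Theorem~\ref{ThCriterion} is organized as follows. In
Section~\ref{SecLeading} we replace the functions in~$A$ by their leading terms.
These are sections of line bundles on the flag variety~$X$ of~$\hat G$, and we
show that they still determine~$P$. This also yields Theorem~\ref{ThMain2}. The
leading terms restrict to binary forms on the lines of~$X$. In
Section~\ref{SecBinary} we use the Laplace operator to control the Hessians of
these forms, and we arrive at two cases. If the Hessians vanish, then $\F$ is
hyperpolar (Section~\ref{SecVanishing}). Otherwise we show in
Section~\ref{SecNonVanishing} that the vector fields which annihilate the
leading terms form a trivial vector bundle on~$X$. Its global sections give the
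required Killing fields.

The passage to leading terms is the contraction of Popov~\cite{popov}. The use
of the covering~$\Phi$, its torus action and its monodromy is modelled on Knop's
theory of the little Weyl group~\cite{knop}, where a group action is given from
the start.


\section{Leading terms}
\label{SecLeading}

Let $U$ and $U^-$ be the maximal unipotent subgroups of~$G$ belonging to the
positive and the negative roots. Put
\[
\hat U=U\times U^-,\qquad Y=\hat G/\hat U,\qquad Y_0=Y/\Delta T,\qquad
X=Y/\hat T.
\]
Then $\dim Y_0=n$ and $\dim X=n-r$. A function $f\in\C[Y]$ is \emph{homogeneous
of weight~$\mu$} if $f(yt)=t^\mu f(y)$ for $t\in\hat T$.

For fixed $(g,h,a)$, the expression~(\ref{EqLiouville}) is a covector
on~$\hat G$ which annihilates the directions of $\hat U$ and of~$\Delta T$. This
defines a $\hat G$-equivariant map
\[
\Psi\colon Q\to T^*Y_0,
\]
under which the Liouville form again pulls back to~$\eta$. For regular~$a$, the
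group $U$ acts simply transitively on $a+{\rm Lie}(U)$, and similarly for~$U^-$.
Hence $\Psi$ is an isomorphism onto the open set of covectors whose restriction
$a\in\tor^*\cong\tor$ to the $T$-orbit is regular.

Call a total order on the character group of~$T$ \emph{admissible} if it is
compatible with addition and the positive roots are positive. For
$0\ne F\in\C[G]$ write
\[
F(gth^{-1})=\sum_\lambda F_\lambda(g,h)\,t^\lambda,\qquad t\in T.
\]
The \emph{leading term} $\lt(F)$ is the non-zero coefficient $F_\lambda$ with
the largest~$\lambda$. This $\lambda$ is the largest highest weight in the
Peter--Weyl decomposition of~$F$, and $\lt(F)$ is an element of~$\C[Y]$ of
weight $(\lambda,-\lambda)$. Every non-zero element of such a weight is a
leading term, and $\lt(F_1F_2)=\lt(F_1)\lt(F_2)$.

\begin{lemma}\label{LmTrdeg}
For every admissible order, the leading terms of the elements of~$A$ generate an
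algebra of transcendence degree~$d$.
\end{lemma}

\begin{proof}
Let $e$ be its transcendence degree. A polynomial relation among functions gives
a relation among their leading terms, by keeping the summands of largest weight.
Hence $e\le d$. The leading terms of all of~$\C[G]$ have transcendence degree
$\dim Y_0=n$. So there are $n-e$ functions whose leading terms are algebraically
independent over those of~$A$. By the same argument these functions are
algebraically independent over~$A$, whence $n-e\le n-d$.
\end{proof}

For general $y\in Y_0$, the differentials of these leading terms therefore span
a $d$-dimensional space $N_y\subseteq T_y^*Y_0$. Let $N$ be the closure of the
union of these spaces. We call $(g,h,a)\in Q$ \emph{positive} if $g,h\in L$ and
$a$ lies in the open Weyl chamber of $\tor\cap\lie$.

\begin{proposition}\label{PropBoundary}
Assume that $P$ has a component on which no non-zero character of~$T$,
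regarded as a linear function of~$a$, vanishes identically. Then
$P_0=\Psi^{-1}(N)$ is a $T$-invariant component of~$P$, and it is the only
component which dominates~$X$. It contains every positive smooth point of~$P$.
In particular, $N$ does not depend on the admissible order.
\end{proposition}

\begin{proof}
Since $W$ permutes the components, the hypothesis holds for each of them. Outside
a countable union of hypersurfaces of a component, $\exp(\C a)$ is Zariski dense
in~$T$. As the component is invariant under the geodesic flow, it is invariant
under~$T$.

The functions on~$Q$ whose Hamiltonian fields are tangent to~$P$ thus form a
$T$-invariant vector space. For $F\in A$ it contains
$F\circ\Phi=\sum F_\lambda$, hence each $F_\lambda$, and in particular $\lt(F)$.
Suppose that a component $P_1$ dominates~$X$. By $T$-invariance it
dominates~$Y_0$. The fiber of the closure of $\Psi(P_1)$ over a general point~$y$
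has pure dimension~$d$. Each of its components is a closed cone which is
invariant under translation by~$N_y$, and so equals~$N_y$. Thus
$P_1=\Psi^{-1}(N)$.

Real horizontal vectors are Zariski dense in~$\Hor$, so $P$ has positive smooth
points. It remains to show that $P\to X$ is a submersion at such a point~$p$.
Let $\mathfrak m$ be the sum of the root spaces of ${\rm Lie}(\hat G)$, and let
$\hat{\mathfrak u}={\rm Lie}(\hat U)$. By left translation, $\mathfrak m$ is a
symplectic direct summand of~$T_pQ$, complementary to the directions of $T$ and
of~$a$, and $\hat{\mathfrak u}$ is Lagrangian in~$\mathfrak m$. Let $E$ be the
projection of $T_pP$ to~$\mathfrak m$. Its symplectic annihilator $E^\perp$
in~$\mathfrak m$ lies in the annihilator of~$T_pP$, and is therefore isotropic.
It is also invariant under conjugation. For
$\xi=(\sum\xi_\alpha,\sum\xi_{-\alpha})\in\hat{\mathfrak u}$ we have
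\[
d\eta(\xi,\bar\xi)=-\sum_{\alpha>0}\alpha(a)
\bigl(|\xi_\alpha|^2+|\xi_{-\alpha}|^2\bigr).
\]
The numbers $\alpha(a)$ lie on one open half of the imaginary axis, so this
vanishes only for $\xi=0$. Hence $E^\perp\cap\hat{\mathfrak u}=0$. Equivalently,
$E+\hat{\mathfrak u}=\mathfrak m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain2}, assuming
Theorem~\ref{ThCriterion}]
By~(i), Proposition~\ref{PropBoundary} applies. Fix a simple root~$\alpha$.
By~(ii) there are $v,w\in\nu_x$ such that $v$ is subregular of type~$\alpha$ and
$w$ has a non-zero component $w_1$ in~$\mathfrak s_v$. By the implicit function
theorem, for small~$s$ the vector $v+sw$ is conjugate to an analytic curve in
the centralizer of~$v$ whose $\mathfrak s_v$-component is $s(w_1+O(s))$. Hence
it is conjugate to an analytic curve $a(s)\in\tor\cap\lie$ which crosses the wall
$\alpha=0$ transversally at $s=0$, entering the chamber.

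Let $s$ move from $\varepsilon$ to $-\varepsilon$ along a small complex
semicircle. We obtain a path in~$P_x$ from a positive point $p_+$ to
$s_\alpha p_-$, where $p_-$ is positive. By Lemma~\ref{LmSmooth}, the components
of~$P_x$ through $p_+$ and $p_-$ contain positive smooth points of~$P$. So both
lie in~$P_0$, and (\ref{EqUnique}) gives $s_\alpha P_0=P_0$. The simple
reflections generate~$W$, and therefore $P=P_0$.
\end{proof}

\emph{From now on we assume that $\F$ has full monodromy.} The values of~$a$
on~$P$ then span a non-zero $W$-invariant subspace, which is~$\tor$. So
Proposition~\ref{PropBoundary} applies, and $P=\Psi^{-1}(N)$.

Let $I\subseteq\C[Y]$ be the span of the homogeneous $\Delta T$-invariant
functions~$f$ such that $df_y\in N_y$ for general~$y$. This is an algebra, and it
contains the leading terms of~$A$ for all admissible orders. If $f$ has weight
$(\lambda,-\lambda)$, then the $a$-coordinate of $df/f$ is~$\lambda$. Hence, for
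each admissible order, the weights~$\lambda$ of the leading terms of~$A$
span~$\tor^*$. They are dominant and closed under addition, so some of them are
regular.


\section{Binary forms and their Hessians}
\label{SecBinary}

Each simple root $\alpha$ of~$G$ gives two simple roots $\alpha'=(\alpha,0)$ and
$\alpha''=(0,-\alpha)$ of~$\hat G$. For any simple root $\beta$ of~$\hat G$ there
is a $\mathbb P^1$-bundle $\pi_\beta\colon X\to X_\beta$ over a partial flag
variety. We call its fibers \emph{$\beta$-lines}. Correspondingly, $Y$ is the
complement of the zero section in a vector bundle of rank two with structure
group~$\SL_2$. We call its fibers \emph{$\beta$-planes}; their projectivizations
are the $\beta$-lines.

A homogeneous function $f$ of weight~$\mu$ restricts to each $\beta$-plane as a
binary form of degree $m=\langle\mu,\beta^\vee\rangle$. The Hessians of these
forms define an element $\He_\beta f\in\C[Y]$ of weight $2\mu-2\beta$. We
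normalize it so that, on the affine line $(1,z)$ in unimodular coordinates,
\[
\He_\beta f=mff_{zz}-(m-1)f_z^2 .
\]
The Hessian of a non-zero binary form vanishes if and only if the form has at
most one zero in~$\mathbb P^1$.

Fix a simple root~$\alpha$ of~$G$, and let $T_\alpha\subset T$ be the identity
component of its kernel. Order the characters of~$T_\alpha$ so that the
restrictions of the other simple roots are positive. Compare characters of~$T$
first by their restrictions to~$T_\alpha$ and then by
$\langle\lambda,\alpha^\vee\rangle$. This order is admissible. Let
$I_\alpha\subset I$ be the set of leading terms of~$A$ with respect to it. The
next lemma is the main use of the Laplace operator.

\begin{lemma}\label{LmProduct}
If $f\in I_\alpha$, then $\He_{\alpha'}f\cdot\He_{\alpha''}f\in I$.
\end{lemma}

\begin{proof}
Let $\SL_2\subset G$ be the subgroup belonging to~$\alpha$. For $0\neq F\in A$
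let $F^\alpha(g,h;l)$ be the top coefficient of $F(glth^{-1})$ as a function of
$t\in T_\alpha$, where $l\in\SL_2$. The assignment $F\mapsto F^\alpha$ is
multiplicative.

Only those Peter--Weyl components of~$F$ contribute to~$F^\alpha$ whose highest
weight $\lambda$ has the largest restriction to~$T_\alpha$. As a function of~$l$,
the contribution of~$\lambda$ lies in the space $M_m$ of matrix coefficients of
${\rm Sym}^m\C^2$, where $m=\langle\lambda,\alpha^\vee\rangle$. These weights
differ by multiples of~$\alpha$. Hence they have different values of~$m$ and
different Laplace eigenvalues $|\lambda+\rho|^2-|\rho|^2$, where $\rho$ is half
the sum of the positive roots. By Theorem~\ref{ThLMR}, each non-zero
$M_m$-component of~$F^\alpha$ is therefore of the form $F_1^\alpha$ with
$F_1\in A$. Under the $(\SL_2\times\SL_2)$-equivariant identification of~$M_m$
with the forms of bidegree $(m,m)$, it corresponds to the restriction of
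$\lt(F_1)$ to the product of the $\alpha'$-plane and the $\alpha''$-plane.

Thus we may write $f=\lt(F)$ with $F^\alpha$ in a single~$M_m$. We may assume
$m\ge2$, since otherwise the Hessians vanish. Let $(f,f)_j$ be the transvectant
of order~$j$ in both planes. Multiplication followed by projection is a non-zero
equivariant map $M_m\otimes M_m\to M_{2m-2j}$. By the Clebsch--Gordan formula it
is a multiple of this transvectant. Applying the previous paragraph to~$F^2$, we
get $(f,f)_j\in I$. The same holds for~$f^2$ in place of~$f$.

It now suffices to find constants $c_i$, depending only on~$m$, with
\begin{equation}\label{EqIdentity}
\He_{\alpha'}f\cdot\He_{\alpha''}f
=c_1f^2\,(f,f)_2+c_2\,(f^2,f^2)_2+c_3\,(f,f)_1^{\,2}.
\end{equation}
All terms are covariants of degree four in~$f$. So we may compare them at a point
where, in affine coordinates $z,w$, we have $f=1$ and $f_z=f_w=0$. There the left
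side is $m^2f_{zz}f_{ww}$, and $(f,f)_1$ is a non-zero multiple of~$f_{zw}$. The
second transvectant of two binary forms $p,q$ of degree~$m$ is proportional to
$p_{zz}q-2\frac{m-1}{m}p_zq_z+pq_{zz}$. Hence, up to non-zero factors and modulo
multiples of $f_{zw}^2$,
\[
(f,f)_2=f_{zzww}+f_{zz}f_{ww},\qquad (f^2,f^2)_2=f_{zzww}+3f_{zz}f_{ww}.
\]
This proves~(\ref{EqIdentity}).
\end{proof}

For $p=(k,a)\in Q$, with $k\in\hat G$, let $b(p)\in X$ be the image of~$k$. Let
$b_\beta(p)$ be the image of $k\dot s_\beta$, where $\dot s_\beta$ represents the
reflection in~$\beta$. Then $b_\beta(p)$ is the point on the $\beta$-line
through~$b(p)$ given by the kernel of the covector $\Psi(p)$ on the
$\beta$-plane. The deck transformation $s_\alpha$ multiplies $k$ by
$\dot s_{\alpha'}\dot s_{\alpha''}$, so that
\begin{equation}\label{EqSwap}
b_{\alpha''}(s_\alpha p)=b_{\alpha'}(p).
\end{equation}

\begin{lemma}\label{LmDichotomy}
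For each simple root~$\alpha$ of~$G$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $f_\alpha\in I_\alpha$ with $\He_{\alpha'}f_\alpha\ne0$ and
$\He_{\alpha''}f_\alpha\ne0$.
\item[(b)] There is an irreducible hypersurface $Z\subset X$ which is mapped
birationally onto $X_{\alpha'}$ and onto $X_{\alpha''}$ and which contains
$b_{\alpha'}(P)$ and $b_{\alpha''}(P)$. On a general $\alpha'$-line or
$\alpha''$-line, a non-zero homogeneous element of~$I$ has no zero outside~$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. As $I_\alpha$ is closed under products, one of the two
Hessians, say $\He_{\alpha'}$, vanishes on all of~$I_\alpha$. For the same
reason, the elements of~$I_\alpha$ are multiples of powers of one and the same
linear form on the general $\alpha'$-plane. The zeros of these linear forms sweep
out an irreducible hypersurface~$Z$ which is birational to~$X_{\alpha'}$. Since
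the differentials of~$I_\alpha$ span~$N_y$, we have $b_{\alpha'}(P)\subseteq Z$.
By~(\ref{EqSwap}) and $s_\alpha P=P$, also $b_{\alpha''}(P)\subseteq Z$.

Let $\beta$ be $\alpha'$ or $\alpha''$. Then $Z$ dominates~$X_\beta$, so it meets
the general $\beta$-line in finitely many points. If $f\in I$ is homogeneous of
regular weight, the graph of $df/f$ lies in~$\Psi(P)$. Hence on a general
$\beta$-plane the kernel of~$df$ takes only finitely many values. So it is
constant, and $f$ is a power of a linear form whose zero lies on~$Z$. These
zeros sweep out a hypersurface which is birational to~$X_\beta$ and must
equal~$Z$. Finally, any homogeneous element of~$I$ divides one of regular weight.
\end{proof}

\begin{lemma}\label{LmAllOrNone}
Either {\rm(a)} holds for all simple roots, or {\rm(b)} holds for all simple
roots.
\end{lemma}

\begin{proof}
Otherwise, since the Dynkin diagram is connected, there are adjacent simple roots
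$\alpha$ and $\gamma$ such that (b) holds for~$\alpha$ and (a) holds
for~$\gamma$. By Lemma~\ref{LmProduct}, the function $\He_{\gamma'}f_\gamma$
divides a non-zero homogeneous element of~$I$. By~(b), its degrees on the
$\alpha'$-lines and on the $\alpha''$-lines are both equal to its order of
vanishing along~$Z$. But its weight has the form
$(2\lambda-2\gamma,-2\lambda)$, so these degrees differ by
$2\langle\gamma,\alpha^\vee\rangle\ne0$.
\end{proof}


\section{The case of vanishing Hessians}
\label{SecVanishing}

\begin{proposition}\label{PropHyperpolar}
If {\rm(b)} holds for all simple roots, then $\F$ is hyperpolar of
codimension~$r$, and homogeneous.
\end{proposition}

\begin{proof}
For general $p\in P$, the points $b_{\alpha'}(p)$ and $b_{\alpha''}(p)$ are the
intersections of~$Z$ with the two lines through~$b(p)$. These lines span a surface
$\mathbb P^1\times\mathbb P^1\subset X$, in which $b(s_\alpha p)$ has the first
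coordinate of $b_{\alpha'}(p)$ and the second coordinate of~$b_{\alpha''}(p)$.
Thus $b\circ s_\alpha=j_\alpha\circ b$ on~$P$ for a rational self-map $j_\alpha$
of~$X$, which is necessarily dominant. Composing these maps, we see that $b(p)$
determines $b(w_0p)$, where $w_0$ is the longest element of~$W$.

For $p=(k,a)$, the two opposite Borel subgroups $b(p)$ and $b(w_0p)$ determine
the coset $k\hat T$. So the general fiber of $P\to X$ lies in a set
$(k\hat T/\Delta T)\times\tor_{\rm reg}$, of dimension~$2r$. This fiber has
dimension $d+r$, and $d\ge r$ because $N_y$ projects onto~$\tor$. Hence $d=r$,
and $P$ is a union of such sets.

For $x$ in a dense open subset of $\Omega\cap L$, the space $\nu_x$ contains a
regular vector~$v$. By what we have just shown, $\nu_x$ is the centralizer of~$v$
in~$\lie$, and the flat $x\exp(\nu_x)$ is horizontal near~$x$. By continuity, the
normal distribution is abelian and integrable on the whole regular stratum. A
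singular Riemannian foliation on a complete manifold with integrable normal
distribution is polar~\cite{alexandrino}. Therefore $\F$ is hyperpolar.

Now we apply Christ's theorem: a hyperpolar foliation of codimension at least two
on an irreducible simply connected compact symmetric space is homogeneous.
See~\cite{christ}, together with \cite{ewert} and~\cite{gh}.
\end{proof}


\section{The case of non-vanishing Hessians}
\label{SecNonVanishing}

Assume now that (a) holds for all simple roots. For $\beta=\alpha'$ or
$\beta=\alpha''$ put $h_\beta=\He_\beta f_\alpha\ne0$.

Let $\At$ be the locally free sheaf on~$X$ of $\hat T$-invariant vector fields
on~$Y$. A vector field on~$Y$ is \emph{$\beta$-linear} if, in a local
trivialization $(y,z)$ of the bundle of $\beta$-planes, it has the form
\begin{equation}\label{EqLinear}
\xi=\sum_i c_i(y)\,\partial_{y_i}+\sum_{j,k=1}^2M_{jk}(y)\,z_k\,\partial_{z_j}.
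\end{equation}
We also use this term for a field of this form defined along a single plane. As
the structure group is~$\SL_2$, the trace $\tr\xi=\tr M$ is well defined. The
$\hat T$-invariant $\beta$-linear fields form a locally free sheaf $\At_\beta$
on~$X_\beta$, whose fiber at a point consists of the $\beta$-linear fields along
one plane over it.

Let $\V\subseteq\At$ and $\V_\beta\subseteq\At_\beta$ be the subsheaves of fields
which annihilate~$I$. They are kernels of maps between locally free sheaves.
Hence they are reflexive, and they are subbundles outside codimension two. Our
aim is to show that the evaluation map
\[
{\rm ev}\colon\pi_\beta^*\V_\beta\to\V
\]
is an isomorphism.

\begin{lemma}\label{LmSurjective}
The map ${\rm ev}$ is surjective at the general point of~$X$.
\end{lemma}

\begin{proof}
By symmetry let $\beta=\alpha'$. We work near a general point $y_0\in Y$, where
the level sets of~$I_\alpha$ form a holomorphic foliation. Call a holomorphic
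function near~$y_0$ \emph{basic} if it is constant on the local leaves. The
elements of~$I$ are basic. Degrees refer to the $\alpha'$-planes.

Let $m_0\ge2$ be the degree of~$f_\alpha$ and let $\varphi=f_\alpha^{1/m_0}$. For
$f\in I_\alpha$ of degree~$m$ put $u_f=f/\varphi^m$. These functions are basic,
and every basic function of degree zero is a function of finitely many~$u_f$.
Put
\[
q=\frac{h_{\alpha'}}{(m_0f_\alpha)^2}=\frac{\varphi_{zz}}{\varphi}.
\]
Then $ds=\sqrt q\,dz$ defines a local parameter~$s$ on each $\alpha'$-line, up to
an additive constant. The operator $D=d/ds$ acts on functions of degree zero. For
such a function~$u$ one computes
\begin{equation}\label{EqODE}
(\varphi u)_{zz}=q\varphi\,(D^2u+\kappa Du+u),\qquad
\kappa=\frac1{\sqrt q}\Bigl(\frac{2\varphi_z}{\varphi}+\frac{q_z}{2q}\Bigr).
\end{equation}
The function $\kappa$ has degree zero. Define $\tilde q$, $\tilde D$ and
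$\tilde\kappa$ in the same way for~$\alpha''$. We claim that \emph{$D$ preserves
the basic functions of degree zero, and $\kappa$ is basic.}

Let $f\in I_\alpha$ have degree~$m$ and put $\ell=\log u_f$. Then $f_\alpha^if$
is a power of $\varphi e^{c\ell}$, where $c=1/(im_0+m)$. By
Lemma~\ref{LmProduct}, applied to $f_\alpha$ and to $f_\alpha^if$, the functions
$q\tilde q$ and
\[
q\tilde q\,\bigl(1+c(D^2\ell+\kappa D\ell)+c^2(D\ell)^2\bigr)
\bigl(1+c(\tilde D^2\ell+\tilde\kappa\tilde D\ell)+c^2(\tilde D\ell)^2\bigr)
\]
are basic. This holds for infinitely many~$c$. So the product of the two
brackets is a polynomial in~$c$ with basic coefficients. A non-zero polynomial
has only finitely many divisors with constant term~$1$. By continuity, each
bracket is constant along the local leaves. Hence $D\ell$ and
$D^2\ell+\kappa D\ell$ are basic. In particular all $Du_f$ are basic, which
proves the first part of the claim. If $D\ell\not\equiv0$ for some~$f$, the
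second part follows as well.

Otherwise every basic function of degree zero is constant on the
$\alpha'$-lines. Then $h_{\alpha'}h_{\alpha''}\in I$ is a non-zero multiple of a
power of~$\varphi$ on the general plane. So the Hessian of the form $f_\alpha$
vanishes only at zeros of~$f_\alpha$. The Hessian has degree $2m_0-4$, and it has
order exactly $2e-2$ at a zero of multiplicity $e<m_0$. Therefore $f_\alpha$ has
exactly two zeros. In a suitable coordinate, $\varphi$ is a multiple of
$z^{e/m_0}$. Then $\kappa$ is a constant, determined up to sign by $e/m_0$. The
claim is proved.

Let $y_t$ be a curve in the local leaf through~$y_0$. On the plane through~$y_t$
use the local coordinates $(\varphi,s)$, with $s(y_t)=0$. By the claim, all
$D^j\kappa$ and $D^ju_f$ are basic. So the Taylor series $\kappa(s)$ and $u_f(s)$
do not depend on~$t$. In these coordinates $f=\varphi^mu_f(s)$. By~(\ref{EqODE}),
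the linear forms on the plane are the functions $\varphi u(s)$ with
$u''+\kappa u'+u=0$. Thus the identification of the planes given by the
coordinates is \emph{linear}. It takes $y_0$ to~$y_t$ and preserves every
$f\in I_\alpha$.

Its derivative at $t=0$ is a $\beta$-linear field along the plane through~$y_0$,
with value $\dot y_0$ at~$y_0$. This field annihilates~$I_\alpha$, and hence~$I$.
Since the plane is general, it belongs to the fiber of~$\V_\beta$.
\end{proof}

\begin{lemma}\label{LmTheta}
The formula $\theta_\beta(\xi)=\xi(h_\beta)/h_\beta$ defines a homomorphism
$\theta_\beta\colon\V\to\Oh_X$, and $\theta_{\alpha'}+\theta_{\alpha''}=0$. For a
local section $\xi$ of~$\V_\beta$ we have $\theta_\beta(\xi)=-2\tr\xi$.
\end{lemma}

\begin{proof}
A local section $\xi$ of~$\V$ annihilates $h_{\alpha'}h_{\alpha''}$ by
Lemma~\ref{LmProduct}. This gives $\theta_{\alpha'}+\theta_{\alpha''}=0$. Let
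$\sigma$ be a local equation of a prime divisor on which this product vanishes to
order $e>0$. Logarithmic differentiation shows that $e\,\xi(\sigma)/\sigma$ has no
pole along $\sigma=0$. Hence $\theta_\beta(\xi)$ has no poles.

Under a linear substitution, the Hessian of a binary form acquires the square of
the determinant. So for a field~(\ref{EqLinear}) we have
\[
\xi(\He_\beta f)=(d\He_\beta)_f(\xi f)-2(\tr M)\He_\beta f .
\]
Taking $f=f_\alpha$ gives the last assertion.
\end{proof}

\begin{proposition}\label{PropPullback}
For every simple root $\beta$ of~$\hat G$, the map
${\rm ev}\colon\pi_\beta^*\V_\beta\to\V$ is an isomorphism.
\end{proposition}

\begin{proof}
Both sheaves are reflexive, so we may ignore subsets of codimension two and treat
$\V$ and $\V_\beta$ as subbundles. By Lemma~\ref{LmSurjective}, it suffices to
show that ${\rm ev}$ is injective on fibers outside codimension two.

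Suppose that a field~(\ref{EqLinear}) lies in the kernel at the point $[z]$ of a
$\beta$-line. Then $c_i=0$ and $Mz=0$. Since the trace factors through~$\V$ by
Lemma~\ref{LmTheta}, also $\tr M=0$. So $M$ is nilpotent. On a general line this
forces $M=0$, for $M$ annihilates the form~$f_\alpha$, which has at least two
zeros.

A divisor on which ${\rm ev}$ is not injective must therefore have the form
$\pi_\beta^{-1}(\Sigma)$ for a prime divisor $\Sigma\subset X_\beta$. At the
general point of~$\Sigma$, the fiber of~$\V_\beta$ then contains a non-zero
nilpotent matrix with kernel~$[z]$ for almost every~$[z]$. So it
contains~$\mathfrak{sl}_2$.

Let $\sigma$ be a local equation of~$\Sigma$, and write $f_\alpha=\sigma^ef_1$,
where $f_1$ does not vanish identically over~$\Sigma$. Extend a local section $M$
of $\mathfrak{sl}_2$ along~$\Sigma$ to a local section $\xi$ of~$\V_\beta$. The
projection of~$\xi$ to~$X_\beta$ vanishes on~$\Sigma$, so $\xi(\sigma)=c\sigma$
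for a regular function $c$ on an open subset of~$X_\beta$. From $\xi f_\alpha=0$
we get $\xi f_1=-ecf_1$. On a general plane over~$\Sigma$ this reads
$Mf_1=-ecf_1$. Hence $f_1$ spans an $\mathfrak{sl}_2$-invariant line in the space
of binary forms of degree $m_0\ge2$, which is impossible.
\end{proof}

The next argument is of a standard kind; compare the triviality criterion
in~\cite{mos}.

\begin{lemma}\label{LmTrivial}
The sheaf $\V$ is a trivial vector bundle.
\end{lemma}

\begin{proof}
By Proposition~\ref{PropPullback} and flatness of~$\pi_\beta$, the set where $\V$
is not locally free is a union of $\beta$-lines, for every~$\beta$. It is a proper
subset of~$X$, and any two points of~$X$ are joined by a chain of lines. So it is
empty.

Take a reduced word $\beta_1,\dots,\beta_k$ for the longest element of the Weyl
group of~$\hat G$. Starting from a point $B_0\in X$, form the Bott--Samelson
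varieties $B_j=B_{j-1}\times_{X_{\beta_j}}X$, which map to~$X$ by the second
projection. By Proposition~\ref{PropPullback}, the pullback of~$\V$ to~$B_j$ is
induced from its pullback to~$B_{j-1}$. By induction it is trivial. The map
$B_k\to X$ is proper and birational, so the projection formula shows that $\V$ is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCriterion}]
By Lemma~\ref{LmAllOrNone} and Proposition~\ref{PropHyperpolar}, we may assume
that we are in the situation of this section. Put $\hat\g=\g\oplus\g$ and
\[
\h=\{\xi\in\hat\g\mid\xi I=0\}.
\]
Every holomorphic vector field on the full flag variety~$X$ comes
from~$\hat\g$, see~\cite{bott}. So a global section of~$\At$ has the form
$\xi+t$, where $\xi\in\hat\g$ acts from the left and
$t=(t_1,t_2)\in\tor\oplus\tor$ acts from the right.

Suppose that $\xi+t$ is a section of~$\V$, and let $\mu$ be the weight
of~$f_\alpha$. Then $\xi f_\alpha=-\mu(t)f_\alpha$. The Hessian commutes with the
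left action, so $\xi h_\beta=-2\mu(t)h_\beta$. Since $h_\beta$ has weight
$2\mu-2\beta$, we obtain $\theta_\beta(\xi+t)=-2\beta(t)$. By
Lemma~\ref{LmTheta}, $\alpha(t_1)=\alpha(t_2)$ for all~$\alpha$. Thus $t$ is
tangent to $\Delta T$ and annihilates~$I$, and so $\xi\in\h$. By
Lemma~\ref{LmTrivial}, it follows that $\h$ spans the annihilator of~$N_y$ in
$T_yY_0$ for general~$y$.

We now return to~$G$. For $\xi\in\hat\g$ consider the momentum function
$\eta(\xi)$ on~$Q$. It is the pullback of the usual momentum function both from
$T^*Y_0$ and from~$T^*G$. We have just shown that the functions $\eta(\xi)$,
$\xi\in\h$, vanish on~$P$, and that their differentials span the conormal space
of~$P$ at a general point. As $\Phi$ is a covering, the same holds for
$\Hor\subseteq T^*G$. Since $\Hor$ is a vector bundle over~$\Omega$, this means
that $\h$ annihilates~$A$ and spans a subspace of dimension $n-d$ in $T_xG$ for
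general~$x$.

Let $H\subseteq L\times L$ be the identity component of the group which fixes
every element of~$A$. It is compact and preserves each leaf. Since $A$ is stable
under conjugation, the complexified Lie algebra of~$H$ is the annihilator of~$A$
in~$\hat\g$, and so it contains~$\h$. Hence for $x$ in a dense subset of~$L$, the
orbit $H\cdot x$ has the dimension of the leaf through~$x$, and equals this leaf.

Finally, let $x$ and $x'$ lie on an arbitrary leaf. Choose points $x_i\to x$ in
that dense subset. Since the leaves are equidistant, there are $k_i\in H$ with
$k_i\cdot x_i\to x'$. A limit point of the~$k_i$ takes $x$ to~$x'$. Thus the
leaves of~$\F$ are the orbits of~$H$.
\end{proof}


\section{Concluding remarks}
\label{SecConclusion}

The proofs of Theorems~\ref{ThMain} and~\ref{ThMain2} and of
Corollary~\ref{CorFlat} are now complete. They show where the inhomogeneous
foliations with closed leaves on a simple group of higher rank must be sought.
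Either all horizontal vectors are singular, or the eigenvalues of the horizontal
vectors have a proper subgroup of~$W$ as their monodromy group. The foliations
pulled back along $\SO(m)\to S^{m-1}$, $m\ge5$, are of the first kind.

We do not know an inhomogeneous example of the second kind. There are homogeneous
ones, so full monodromy is not necessary for homogeneity. For the cosets of
$\SU(2)$ in $\SU(3)$, one eigenvalue of a horizontal vector depends linearly on
the vector. This foliation satisfies condition~(i) of Theorem~\ref{ThMain2}, but
not~(ii). It remains open whether (i) alone implies homogeneity.
Proposition~\ref{PropBoundary} and Lemma~\ref{LmProduct} hold under~(i), and the
first step which needs more is Lemma~\ref{LmDichotomy}.


\end{document}
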